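\documentclass[prd,aps,nofootinbib,preprint,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\weff}{w_{\mathrm{eff}}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Inevitable crossing of the phantom divide and its limits
in stable $F(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the crossing of the phantom divide in $F(R)$ gravity with $F'>0$ and
$F''>0$, for matter obeying the weak energy condition. For theories whose
stable range extends from $F'=0$, at negative curvature, to $R=\infty$, we
prove that all expanding flat universes end in the phantom phase if and only
if $RF'>2F$ for all $R>0$. Every initially non-phantom solution then crosses
exactly once, within an explicitly bounded time. A cubic polynomial is an
example, and a second example has an elementary solution with radiation. The
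crossing persists in Bianchi types I--VIII. Furthermore, we show that in any
stable theory the Hubble rate grows at most as $a^{5-2\sqrt6}$. This exponent
is optimal, and we determine to within $0.76$ $e$-folds how long the effective
equation of state can stay below any value smaller than
$(4\sqrt6-13)/3\simeq-1.067$. In addition, we prove that one $e$-fold of
dust-like expansion excludes a later Big Rip or Little Rip for as long as the
theory remains stable.
\end{abstract}

\maketitle

\section{Introduction}

Recent measurements of baryon acoustic oscillations~\cite{DESI} have renewed
the interest in an equation of state (EoS) that passes through $-1$, the
phantom divide. In general relativity a single minimally coupled scalar field
does not make this passage in a generic and stable way~\cite{Vikman}.
Scalar-tensor theories can do so~\cite{Boisseau,Gannouji}, and among the
simplest of them is $F(R)$ gravity, whose Lagrangian is a function of the
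scalar curvature $R$.

Bamba, Geng, Nojiri and Odintsov~\cite{BGNO} used the reconstruction
method~\cite{NO06} to obtain a vacuum solution of $F(R)$ gravity in which the
effective EoS parameter of the whole universe, $\weff$, crosses $-1$ and tends
to $-16/15$ at a Big Rip~\cite{CKW}. Their construction prescribes one
expansion history. It gives $F(R)$ in closed form only in limiting regimes,
and it does not address other initial conditions. Nor does it impose the
conditions $F'>0$ and $F''>0$, which exclude a ghost graviton and the
Dolgov--Kawasaki instability~\cite{DK}. They also found it difficult to reach
such a phantom phase in a viable model without adding a non-local term or a
further field.

A good deal is known about special solutions and special regimes. In the viable
models~\cite{HS,Star}, the approach to de Sitter space can involve repeated
crossings~\cite{BGL}, and linear perturbation theory gives the condition for
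infinitely many~\cite{MSY}. A Taylor expansion in time shows that the dark
energy sector of almost any model crosses the divide for suitably chosen
initial data~\cite{NOO,NOOT}. Power-law Lagrangians have been analyzed in
detail~\cite{Carloni,Clifton}. Ivanov and Toporensky~\cite{IT} explained stable
super-inflation through the shape of the scalar potential. For $R+\alpha R^n$
with $n>2$, only part of the initial data leads to the Big
Rip~\cite{BIT,CS}. The work closest to our bounds is the classification of
fixed points by Amendola, Gannouji, Polarski and Tsujikawa~\cite{AGPT}. They
found no accelerated fixed point with $-7.6<\weff<-1.07$, and their classes with
an acceptable matter era end in de Sitter or non-phantom acceleration. The
same gap appears for power-law solutions in Refs.~\cite{NO08,BNO,NOOT}.

In this paper we obtain results that hold for all expanding solutions, with no
linearization and no assumption that a fixed point is approached. First, we
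give a necessary and sufficient condition on $F$ for a permanent crossing to
occur independently of the initial data and of the matter. We present
explicit stable models that satisfy it. Second, we show that the known
power-law value $-1.067$ limits every solution of every stable theory, and we
bound the duration of any excursion below it. Third, we derive an inequality,
involving only the expansion history at two times, which every stable solution
with a Rip must obey. It is violated by a matter era, and also by the complete
history of Ref.~\cite{BGNO} when its parameter $\gamma$ exceeds $1/20$.

Our aim is to settle what stable $F(R)$ gravity can do, and the explicit models
are not offered as fits to our universe. As in Ref.~\cite{BGNO}, the word
``phantom'' refers to $\weff$. This is a stronger requirement than phantom
behavior of the dark energy component alone, which is what the data of
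Ref.~\cite{DESI} suggest.

Section II contains the condition for the crossing and the explicit models.
Section III gives the bounds on the phantom phase, and Sec.~IV treats the
matter-dominated stage. Anisotropy and spatial curvature are included in
Sec.~V, and Sec.~VI is the conclusion. The proofs are in Appendixes A--F. We
set $c=1$ and $\kappa^2=8\pi G$.

\section{Crossing of the phantom divide for all initial conditions}

\subsection{Field equations and monotonic quantities}

We consider the action
\be
S=\int d^4x\sqrt{-g}\left[\frac{F(R)}{2\kappa^2}
+\mathcal{L}_{\mathrm{matter}}\right],
\ee
and define, with a prime denoting $d/dR$,
\be
P=F',\qquad U=RF'-F,\qquad W=RF'-2F=2U-RP .
\ee
We call $F$ \emph{stable} on an interval $I$ if it is smooth there with $F'>0$
and $F''>0$.

Until Sec.~V the metric is of the flat Friedmann--Robertson--Walker (FRW) form,
with scale factor $a$, Hubble rate $H=\dot a/a$ and $R=6\dot H+12H^2$. The
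field equations are
\begin{align}
6PH^2+6H\dot P&=U+2\kappa^2\rho, \label{fr1}\\
\ddot P-H\dot P+2\dot HP&=-\kappa^2(\rho+p). \label{fr2}
\end{align}
We write
\be
N=\ln a,\qquad \eps=\frac{\dot H}{H^2},\qquad \weff=-1-\frac23\eps ,
\ee
so that the phantom phase is $\dot H>0$.

The matter is a perfect fluid whose density $\rho(a)\ge0$ is a smooth
non-increasing function for $a>0$. Then $\rho+p=-(a/3)\,d\rho/da\ge0$, so the
weak energy condition holds. This covers the vacuum and any mixture of fluids
with $\rho_i\ge0$ and constant $w_i\ge-1$.

An \emph{expanding solution} is a solution on an interval $[t_0,T)$,
$T\le\infty$, with $H>0$ and $R\in I$. It is \emph{maximal} if it cannot be
continued with these properties. It has a \emph{Rip} if $H$ is unbounded, which
includes both the Big Rip and the Little Rip~\cite{Little}. A numerical
subscript $i$ denotes the value at the time $t_i$.

The analysis rests on the variables
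\be
v=\frac{\dot P}{2P},\qquad K=H+v,\qquad E=\frac{K}{\sqrt P},\qquad
D=\frac{\kappa^2(\rho+p)}{2P}\ge0,
\ee
and on the constants
\be
\eps_*=5-2\sqrt6\simeq0.101,\qquad
w_*=-1-\frac23\eps_*=\frac{4\sqrt6-13}{3}.
\ee
As shown in Appendix A, Eqs.~(\ref{fr1}) and (\ref{fr2}) become
\begin{align}
6PH(2K-H)=6P(K^2-v^2)&=U+2\kappa^2\rho, \label{con}\\
\dot K&=Kv-3v^2-D, \label{Kdot}
\end{align}
and they imply the three exact identities
\begin{align}
\dot E&=-\frac{3v^2+D}{\sqrt P}\le0, \label{m1}\\
\frac{d}{dt}\left(Ka^{-\eps_*}\right)
&=-a^{-\eps_*}\left[\left(\sqrt2K-\sqrt3H\right)^2+D\right]\le0, \label{m2}\\
12H^{3/2}\frac{d}{dt}\left(\frac{P}{\sqrt H}\right)
&=12H\dot P-6P\dot H=W+4\kappa^2\rho. \label{m3}
\end{align}
The first is the familiar statement that $E$, the Hubble rate in the Einstein
frame, cannot increase. The other two control the expansion in the physical
(Jordan) frame.

\subsection{Condition for the crossing}

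\begin{theorem}\label{th1}
Let $F$ be stable on $I=(R_-,\infty)$, where $-\infty\le R_-<0$, and let
$F'\to0$ as $R\to R_-$. The following statements are equivalent.
\begin{itemize}
\item[(a)] $RF'>2F$ for all $R>0$.
\item[(b)] For every choice of the matter, every maximal expanding solution is
in the phantom phase from some time on.
\end{itemize}
When they hold, every maximal expanding solution has the following properties.
\begin{itemize}
\item[(i)] $a$, $H$ and $R$ tend to infinity as $t\to T$. In particular, the
solution never leaves the stable range.
\item[(ii)] If $\weff(t_0)>-1$, then $\weff=-1$ at exactly one time $t_c$. One
has $\ddot H(t_c)>0$ and
\be
t_c-t_0<\frac{18H_0\,F'(12H_0^2)}{W_{\min}},\qquad
W_{\min}=\min_{0\le R\le12H_0^2}W>0 . \label{wait}
\ee
\item[(iii)] If $RF''/F'\to n-1$ as $R\to\infty$, with $2<n<\infty$, then $T$
is a finite time $t_s$. As $t\to t_s$,
\be
H\sim\frac{h_n}{t_s-t},\qquad \weff\to-1-\frac{2}{3h_n},\qquad
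h_n=\frac{(n-1)(2n-1)}{n-2}. \label{hn}
\ee
\end{itemize}
\end{theorem}

The proof is in Appendix B. The positive zeros of $W$ are the vacuum de Sitter
solutions~\cite{BO}, so condition (a) says that $F(0)<0$ and that there is no
such solution. The Einstein-frame potential, proportional to $U/P^2$, then
decreases everywhere, in accord with the picture of Ref.~\cite{IT}. The exponent
$h_n$ is that of the known power-law solution of $R^n$
gravity~\cite{Carloni,AGPT}. Here it is reached from all expanding initial
data. Note also that the bound (\ref{wait}) does not depend on the matter.

\subsection{Explicit models}

For $n>2$ and $R>-M^2$, consider
\be
F(R)=\frac{M^2}{n}\left[\left(1+\frac{R}{M^2}\right)^n-1\right]-2\Lambda ,
\label{model1}
\ee
which reduces to $R-2\Lambda$ at small curvature. Since $F'=(1+R/M^2)^{n-1}$,
the hypotheses of Theorem~\ref{th1} hold, including that of (iii). We show in
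Appendix C that condition (a) is equivalent to
\be
\Lambda>\frac{M^2}{4n}\left[\left(\frac{n-1}{n-2}\right)^{n-1}-2\right].
\label{thr}
\ee

The simplest case is $n=3$:
\be
F(R)=R-2\Lambda+\frac{R^2}{M^2}+\frac{R^3}{3M^4},\qquad \Lambda>\frac{M^2}{6}.
\label{cubic}
\ee
Every expanding non-phantom universe with $R>-M^2$ in this theory crosses the
divide exactly once, whatever amounts of dust and radiation it contains. It ends
with $H\sim10/(t_s-t)$ and $\weff\to-16/15$. This is the final state of the
particular vacuum solution of Ref.~\cite{BGNO}.

For general $n$ we have
\be
h_n=5+2(n-2)+\frac{3}{n-2}\ge5+2\sqrt6=\frac1{\eps_*},
\ee
with equality at $n=2+\sqrt{3/2}$. The family (\ref{model1}) therefore realizes
every final value of $\weff$ in $[w_*,-1)$.

There is also a model that is stable for all real $R$ and has an elementary
crossing solution. Let $A,B>0$, $0<s<1$ and $\eps_s=s(1-s)/(2+s)$. Define
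$F(R)$, with $P>0$ as a parameter, by
\be
\begin{split}
R&=6(2+\eps_s)B\,P^{2\eps_s/s}-3sA\,P^{-1-4/s},\\
F&=6(1+\eps_s-s)B\,P^{1+2\eps_s/s}-\tfrac34s(4+s)A\,P^{-4/s}.
\end{split}\label{model2}
\ee
This is a single-valued analytic function to which Theorem~\ref{th1} applies,
and it satisfies (a). With radiation it has the exact solution
\be
H^2=\frac{A}{a^{4+s}}+Ba^{2\eps_s},\qquad F'=a^s,\qquad
\kappa^2\rho=\left(1+s-\frac{s^2}{8}\right)\frac{3A}{a^4}. \label{exact}
\ee
The universe starts from a Big Bang with $\weff=(1+s)/3$, crosses the divide at
$a^{4+s+2\eps_s}=(4+s)A/(2\eps_sB)$, and ends in a Big Rip with
$\weff\to-1-2\eps_s/3$. For $s=\sqrt6-2$ this limit is $w_*$. The verification
is in Appendix C.

\section{Bounds on the phantom phase}

We now show that no stable theory sustains a stronger phantom phase than these
models do. In this section and the next, the interval $I$ is arbitrary.

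\subsection{Growth of the Hubble rate}

\begin{theorem}\label{th2}
Every expanding solution of a stable theory has the following properties.
\begin{itemize}
\item[(i)] With $K_+=\max(K_0,0)$,
\be
H\le C+2K_+\left(\frac{a}{a_0}\right)^{5-2\sqrt6}, \label{speed}
\ee
where $C\ge0$ depends only on $F$ and $H_0$. One may take $C=0$ if $U\ge0$
along the solution.
\item[(ii)] If there is a Rip, then $K>0$ throughout and $T-t_0\ge12/K_0$.
\item[(iii)] Let $\eps_p>\eps_*$ be a constant. If $\weff\le-1-2\eps_p/3$ during
$\Delta N$ consecutive $e$-folds, then
\be
\Delta N\le\mathcal N+\frac14\ln\left(1+\frac{2}{\eps_p}\right),\qquad
\mathcal N=\int_1^\infty\frac{dk}{2k^2+(\eps_p-5)k+3}. \label{dur}
\ee
\end{itemize}
Conversely, every $\Delta N<\mathcal N$ in (iii) occurs in some stable theory.
\end{theorem}

The proof is in Appendix D. By (i), the average of $\weff$ over the $\Delta N$
$e$-folds that follow $t_0$ obeys
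\be
\langle\weff\rangle=-1-\frac{2}{3\Delta N}\ln\frac{H}{H_0}
\ge w_*-\frac{2}{3\Delta N}\ln\frac{C+2K_+}{H_0}.
\ee
This holds even when $\weff$ oscillates and has no limit. The solution
(\ref{exact}) with $s=\sqrt6-2$ shows that the exponent in Eq.~(\ref{speed})
cannot be lowered. It also follows from (i) that $H$ cannot diverge at finite
$a$. Thus singularities of Type III~\cite{NOT}, which have been considered in
general $F(R)$ gravity~\cite{BNO}, do not occur in stable theories.

The constant in (ii) is optimal as well. The vacuum solution $H=10/(t_s-t)$ of
$F\propto R^3$ has $K=12/(t_s-t)$.

The bound (\ref{dur}) contains no reference to $F$, the matter or the initial
data. Its last term is less than $0.76$, so the longest possible duration is
determined to that accuracy. For example, $\weff\le-4/3$ can last for $1.8$
$e$-folds, but never for $2.3$.

\subsection{Reconstruction of stable models}

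The same constant $w_*$ gives a sufficient condition for the reconstruction
method to produce a stable theory.

\begin{theorem}\label{th3}
Let $H(t)>0$ be smooth on $[t_0,T)$, with $\dot R>0$ and $\weff\ge w_*$. Then it
is a vacuum solution of a theory that is stable on the range of $R(t)$.
\end{theorem}

This is also proved in Appendix D. As an application, take
$H=g_0+g_1/(t_s-t)$ with $g_0,g_1>0$, which was proposed in Ref.~\cite{BGNO} for
the transition from de Sitter space to the phantom phase. Here $\dot R>0$, and
$\eps=g_1/[g_1+g_0(t_s-t)]^2$ increases to $1/g_1$ while $a\to\infty$. By
Theorems~\ref{th2} and~\ref{th3}, this history on $[t_0,t_s)$ belongs to a stable
theory if and only if $g_1\ge5+2\sqrt6$. Adding matter cannot lower this
threshold.

\section{Absence of a Rip after the matter-dominated stage}

To reach a Rip after a period of decreasing curvature, the universe must return
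through the curvatures that it has left. The convexity of $F$ makes this
impossible once the expansion has slowed sufficiently.

\begin{theorem}\label{th4}
Suppose that an expanding solution of a stable theory has a Rip.
\begin{itemize}
\item[(i)] For every time $t_2$ and every $R_b\in I$ with $R_b\ge R_2$,
\be
\frac{F'(R_b)}{F'(R_2)}\ge\frac{R_b}{24K_2^2}. \label{bar}
\ee
\item[(ii)] Let $t_1<t_2$ be two times at which $\dot R\le0$, with $R_1\ge R_2$
and $R_1>24H_2^2$. Then
\be
3L^2\le\left(2\ln\frac{a_2}{a_1}-L\right)\ln\frac{24H_1^2}{R_1},\qquad
L=\ln\frac{R_1}{24H_2^2}. \label{kin}
\ee
\end{itemize}
\end{theorem}

The proof is in Appendix E. We do not claim that the constant $24$ is optimal.
There are three applications.

First, let $t_2$ be the present time and suppose that the curvature is
decreasing, so that $K_2\le H_2$. For a theory that is stable up to
$R_b=10^3H_2^2$, Eq.~(\ref{bar}) requires $F'(R_b)$ to be more than $40$ times
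its present value. A model that is close to general relativity over this range
therefore has no Rip. This turns the difficulty noted in Ref.~\cite{BGNO} into
an impossibility, within stable theories.

Second, Eq.~(\ref{kin}) involves the expansion history only. If
$a\propto t^{2/3}$ during $\Delta N$ $e$-folds, then $R=3H^2$ and
$L=3\Delta N-\ln8$. Either $L\le0$, or Eq.~(\ref{kin}) gives
$27(\Delta N)^2-17\,\Delta N\ln8+2(\ln8)^2\le0$. In both cases
\be
\Delta N\le\frac{17+\sqrt{73}}{54}\,\ln8\simeq0.98 .
\ee
Hence \emph{one $e$-fold of dust-like expansion excludes any later Rip}. An exact
power law is not needed. Take the history of flat $\Lambda$CDM with
$\Omega_m=0.3$ between the redshifts $4$ and $0$. Then $H_1^2=38.2H_2^2$ and
$R_1=120.9H_2^2$, and Eq.~(\ref{kin}) would read $7.8\le3.2$.

Third, the crossing solution of Ref.~\cite{BGNO} is
\be
H=\frac{10}{t}\,
\frac{\gamma+(\gamma+1)(t/t_s)^{2\gamma+1}}{1-(t/t_s)^{2\gamma+1}},
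\qquad 0<t<t_s. \label{bgno}
\ee
Let $\gamma>1/20$, which includes the value $\gamma=1/2$ plotted there. At early
times $R\simeq60\gamma(20\gamma-1)/t^2$ is positive and decreasing. Fix a small
$t_2$ and let $t_1\to0$. The left side of Eq.~(\ref{kin}) grows as
$12(\ln t_1)^2$, whereas the right side is $O(|\ln t_1|)$. The complete history
(\ref{bgno}) is therefore not a solution of any stable theory, with or without
matter. Its late part, where $\dot R>0$, does belong to a stable theory by
Theorem~\ref{th3}, because $\weff\ge-16/15>w_*$.

Theorem~\ref{th4} concerns the growth of $H$ within the stable range. It does not
exclude the bounded crossings of Refs.~\cite{BGL,MSY}, a divergence of $R$ at
finite $H$~\cite{Frolov}, or an exit from the stable range~\cite{NOOT}.

\section{Stability under anisotropy and spatial curvature}

Finally, we show that the crossing does not depend on the flat FRW assumption.
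Consider a spatially homogeneous universe of any Bianchi type other than IX, with
the fluid at rest on the homogeneous slices. Open FRW universes are included. Let
$a$ be the mean scale factor, $\sigma_{ij}$ the shear, and
\be
\Sigma=\sigma_{ij}\sigma^{ij},\qquad Z=-{}^{(3)}\!R,\qquad Y=\Sigma+Z .
\ee
We define $H$ and $\weff$ from $a$ as before. For these types the spatial
scalar curvature ${}^{(3)}\!R$ is non-positive~\cite{Wald}, so $Z\ge0$.

\begin{theorem}\label{th5}
Let $F$ satisfy the hypotheses of Theorem~\ref{th1} and condition (a). Then (i)
and (iii) of that theorem hold for every maximal expanding solution of this
kind. If $\weff(t_0)>-1$, the solution enters the phantom phase. It first reaches
$\weff=-1$ within the time (\ref{wait}), with $12H_0^2$ replaced by
$12H_0^2+Y_0$ in $F'$ and in $W_{\min}$. For type I the crossing is unique.
\end{theorem}

The initial shear and curvature need not be small. The proof, in Appendix F,
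uses the sign of ${}^{(3)}\!R$ in the manner of Wald~\cite{Wald}. Related no-hair
theorems for scalar fields in Einstein gravity are found in
Refs.~\cite{KM,Rendall}.

\section{Conclusion}

We have found the condition under which a permanent crossing of the phantom
divide is a property of the theory and not of a chosen solution. It is met by the
cubic polynomial (\ref{cubic}), for any matter of the kind considered and for
arbitrarily large anisotropy. The whole evolution takes place with $F'>0$ and
$F''>0$.

We have also found the limits of this behavior. The long-time average of $\weff$
cannot lie below $(4\sqrt6-13)/3$, and our models reach this value. A deeper
phantom phase lasts for a bounded number of $e$-folds. After a matter-dominated
stage the Hubble rate stays bounded. A history that contains both a matter era and
a Rip thus requires a violation of the stability conditions, matter that violates
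the weak energy condition, or a theory beyond $F(R)$ gravity.

Our analysis is classical and homogeneous. Inhomogeneous initial data, Bianchi
type IX and the optimal constant in Theorem~\ref{th4} are not treated here.

\appendix

\section{Derivation of the identities}

Equation (\ref{con}) is Eq.~(\ref{fr1}) with $\dot P=2Pv$. From Eq.~(\ref{fr2}),
$\ddot P/(2P)=Hv-\dot H-D$. Hence
\be
\dot K=\dot H+\frac{\ddot P}{2P}-2v^2=Hv-2v^2-D=Kv-3v^2-D .
\ee
Equation (\ref{m1}) follows from $\sqrt P\,\dot E=\dot K-Kv$. With $v=K-H$,
\be
Kv-3v^2=5HK-2K^2-3H^2=\eps_*HK-\left(\sqrt2K-\sqrt3H\right)^2, \label{sq}
\ee
which gives Eq.~(\ref{m2}). Doubling Eq.~(\ref{fr1}) and using $12H^2=R-6\dot H$
gives Eq.~(\ref{m3}).

For arbitrary functions $H(t)$ and $P(t)$ one has
\be
\frac{d}{dt}\left(6PH^2+6H\dot P\right)
=\left(6\dot H+12H^2\right)\dot P+6H\left(\ddot P-H\dot P+2\dot HP\right).
\label{id}
\ee
In a stable theory $R$ is a smooth increasing function $R(P)$, and $dU/dP=R$. The
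evolution is then given by Eq.~(\ref{Kdot}) together with
\be
\dot a=aH,\qquad \dot H=\frac{R(P)}{6}-2H^2,\qquad \dot P=2P(K-H). \label{sys}
\ee
This is a smooth system for $(a,H,P,K)$, and by Eq.~(\ref{id}) it preserves the
constraint (\ref{fr1}). Equation (\ref{id}) also shows that Eq.~(\ref{fr1})
implies Eq.~(\ref{fr2}) when $H\ne0$.

\section{Proof of the condition for the crossing}

We assume (a) and prove (i)--(iii) of Theorem~\ref{th1}, obtaining (b) along the
way. The converse is proved last.

\subsection{Properties of $F$}

For $R\le0$ we have $W'=RF''-F'<0$. By continuity $W(0)\ge0$, and $W(0)=0$ would
make $W$ negative for small $R>0$. Thus $W(0)=-2F(0)>0$, and $W\ge W(0)$ for
$R\le0$. It follows that $W$ has a positive lower bound on each interval
$(R_-,\bar R]$ with $\bar R>0$, namely its minimum on $[0,\bar R]$.

Since $U'=RF''$, we have $U\ge U_{\min}\equiv-F(0)>0$. Being increasing and
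convex, $F$ is positive at large $R$. Because $(F/R^2)'=W/R^3>0$, it grows at
least quadratically, and $F'>2F/R\to\infty$. The range of $P$ is therefore
$(0,\infty)$.

\subsection{Divergence of $a$, $H$ and $R$}

The right side of Eq.~(\ref{con}) is at least $U_{\min}$, so $K>H/2>0$. By
Eq.~(\ref{m1}), $K\le E_0\sqrt P$. Equation (\ref{con}) then gives
\be
6E_0^2P^2\ge U_{\min},\qquad
\frac{U_{\min}}{12E_0P^{3/2}}\le H\le2E_0\sqrt P . \label{apr}
\ee
Consequently $J=P/\sqrt H$ satisfies
\be
c_1P^{3/4}\le J\le c_2P^{7/4} \label{J}
\ee
with positive constants $c_1$ and $c_2$. By Eq.~(\ref{m3}), $J$ is increasing.

Suppose that $P$ is bounded. By Eq.~(\ref{apr}), $P$ and $H$ stay in compact
subsets of $(0,\infty)$, and $K$ is bounded. Also $a$ is bounded on finite time
intervals. The solution of Eq.~(\ref{sys}) can then be continued beyond any
finite time, so $T=\infty$. As $R$ is bounded above, $W$ has a positive lower
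bound, and so does $\dot J$. Hence $J\to\infty$, which contradicts
Eq.~(\ref{J}).

Thus $P$ is unbounded. By the first inequality in Eq.~(\ref{J}), the increasing
function $J$ tends to infinity. By the second, $P\to\infty$, and so
$R\to\infty$. Next, $6K^2\ge U/P>R/2$ shows that $K\to\infty$, and
Eq.~(\ref{m2}) then forces $a\to\infty$. Finally,
\be
\frac{d}{dN}\left(a^4H^2\right)=\frac13a^4R \label{aH}
\ee
and l'H\^opital's rule give $H\to\infty$. This proves (i).

\subsection{Uniqueness and time of the crossing}

At a zero of $\dot H$ we have $\dot P=F''\dot R=6F''\ddot H$, and
Eq.~(\ref{m3}) becomes
\be
72HF''\ddot H=W+4\kappa^2\rho. \label{dir}
\ee
The right side is positive. So $\dot H$ has at most one zero, at which it changes
from negative to positive. Since $H\to\infty$, it is eventually positive. This
proves (b) and the first part of (ii).

On $[t_0,t_c]$, $H$ decreases and $R\le12H_0^2$. Hence $W\ge W_{\min}$ and
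$P\le\bar P\equiv F'(12H_0^2)$. Integrating Eq.~(\ref{m3}) by parts, we find
\begin{align}
W_{\min}(t_c-t_0)&\le12\,[HP]_{t_0}^{t_c}-18\int_{t_0}^{t_c}P\dot H\,dt
\nonumber\\
&<12\bar PH(t_c)+18\bar P\,[H_0-H(t_c)]<18\bar PH_0 ,
\end{align}
which is Eq.~(\ref{wait}).

\subsection{Approach to the Big Rip}

At late times define
\be
x=\frac{6H^2}{R},\qquad \mu=\frac{RF''}{F'},\qquad
u=\frac{U+2\kappa^2\rho}{RP}.
\ee
By assumption $\mu\to n-1$. L'H\^opital's rule gives $F/(RF')\to1/n$, and $\rho$
is bounded, so $u\to1-1/n$. We have $\eps=1/x-2$, while Eq.~(\ref{fr1}) reads
$\mu\,d\ln R/dN=u/x-1$. Therefore
\be
\frac{dx}{dN}=\left(2-\frac u\mu\right)-\left(4-\frac1\mu\right)x. \label{lin}
\ee
Along the solution this is a linear equation for $x$. As $N\to\infty$, the two
brackets tend to $(2n-1)/n$ and $(4n-5)/(n-1)>0$. By variation of constants, $x$
tends to their ratio, which means $\eps\to1/h_n$. Since $d(1/H)/dt=-\eps$ and
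$1/H\to0$, the time $T$ is finite and $1/H\sim(T-t)/h_n$. This proves (iii).

\subsection{Necessity}

Suppose that (a) fails. If $W$ vanishes at some $R>0$, then the constant
$H=\sqrt{R/12}$ is a vacuum solution that is never phantom. Otherwise $W<0$ for
all $R>0$. Take vacuum data with $H_0>0$ and $R_0=0$, and fix $\dot P$ by
Eq.~(\ref{fr1}). Initially $\dot H<0$. At a first zero of $\dot H$ we would have
$R=12H^2>0$ and $\ddot H\ge0$, contrary to Eq.~(\ref{dir}). In both cases (b)
fails.

\section{Verification of the explicit models}

For the model (\ref{model1}), put $r=R/M^2$. Then
$W'=(1+r)^{n-2}[(n-2)r-1]$, so $W$ is smallest at $r=1/(n-2)$. Its value there is
\be
4\Lambda-\frac{M^2}{n}\left[\left(\frac{n-1}{n-2}\right)^{n-1}-2\right],
\ee
which gives Eq.~(\ref{thr}).

For the model (\ref{model2}), $dR/dP>0$, and $R$ runs from $-\infty$ to $\infty$
as $P$ runs from $0$ to $\infty$. The definition of $\eps_s$ is equivalent to
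$(1+\eps_s-s)(s+2\eps_s)=2\eps_s(2+\eps_s)$, and this gives $dF/dP=P\,dR/dP$.
Hence $F'=P>0$ and $F''>0$. Furthermore,
\begin{align}
U&=6(1+s)B\,P^{1+2\eps_s/s}+\tfrac34s^2A\,P^{-4/s},\\
W&=6(2s-\eps_s)B\,P^{1+2\eps_s/s}+\tfrac32s(2+s)A\,P^{-4/s}>0 .
\end{align}
For the Hubble rate (\ref{exact}), $R=3\,d(H^2)/dN+12H^2$ agrees with
Eq.~(\ref{model2}) at $P=a^s$. Both sides of Eq.~(\ref{fr1}) equal
$6(1+s)(Aa^{-4}+Ba^{s+2\eps_s})$, and Eq.~(\ref{fr2}) follows by Appendix A.

\section{Proof of the bounds on the phantom phase}

In this appendix we prove Theorems~\ref{th2} and~\ref{th3}.

\subsection{Growth of $H$ and time of the Rip}

We first show that
\be
H(t)\le C+2\max\Big\{0,\ \max_{[t_0,t]}K\Big\}. \label{HK}
\ee
If $U\ge0$, Eq.~(\ref{con}) gives $H\le2K$, so $C=0$ works. If $I$ contains no
positive number, then $\dot H<0$ and $C=H_0$ works. In general, choose
$\bar R>0$ in $I$ and put
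\be
b^2=\frac{|U(\bar R)|}{6F'(\bar R)},\quad b\ge0,\qquad
C=\max\left\{H_0,\sqrt{\bar R/12},\,b\right\}.
\ee
Consider a time at which $H$ attains its maximum on $[t_0,t]$, and suppose that
this maximum exceeds $C$. That time is later than $t_0$, so $\dot H\ge0$ there and
$R\ge12H^2>\bar R$. Hence $P\ge F'(\bar R)$ and $U\ge U(\bar R)$. Equation
(\ref{con}) gives $H(H-2K)\le b^2$, and so $H\le2K+b$. This proves
Eq.~(\ref{HK}).

By Eq.~(\ref{m2}), $K\le K_+(a/a_0)^{\eps_*}$, and (i) follows.

If there is a Rip, $K$ is unbounded above by Eq.~(\ref{HK}). By Eq.~(\ref{m1}),
once $K\le0$ it stays so. Thus $K>0$ throughout. Equation (\ref{Kdot}) can be
written as
\be
\dot K=\frac{K^2}{12}-3\left(v-\frac K6\right)^2-D\le\frac{K^2}{12}.
\ee
Therefore $1/K\ge1/K_0-(t-t_0)/12$. As $\inf(1/K)=0$, we obtain (ii).

\subsection{Duration of a deep phantom phase}

Let $k=K/H$ and $k_*=\sqrt{3/2}$. Equations (\ref{Kdot}) and (\ref{sq}) give the
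Riccati form of Eq.~(\ref{fr2}),
\be
\frac{dk}{dN}=-\left[2k^2+(\eps-5)k+3\right]-\frac{D}{H^2}
=-2(k-k_*)^2-(\eps-\eps_*)k-\frac{D}{H^2}, \label{ric}
\ee
to which we apply a comparison argument of Sturm type. In a stable theory
$\dot R$ has the sign of $k-1$.

Suppose that $\eps\ge\eps_p>\eps_*$. While $k\ge1$ we have
$dk/dN\le-[2k^2+(\eps_p-5)k+3]<0$. This stage lasts at most $\mathcal N$
$e$-folds, and it cannot recur. Afterwards $R=6H^2(2+\eps)$ decreases, that is,
$d\eps/dN<-2\eps(2+\eps)$. The second stage therefore lasts at most
\be
\int_{\eps_p}^\infty\frac{d\eps}{2\eps(2+\eps)}
=\frac14\ln\left(1+\frac2{\eps_p}\right)
\ee
$e$-folds. This proves (iii).

\subsection{Construction of stable theories}

Let $H(t)$ have $\dot R>0$, and let $P(t)$ solve Eq.~(\ref{fr2}) in vacuum with
$P>0$ and $\dot P>0$. As in the reconstruction method~\cite{NO06}, define
\be
F(R(t))=RP-6PH^2-6H\dot P .
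\ee
By Eq.~(\ref{id}), $\dot F=P\dot R$. Hence $F'=P>0$ and $F''=\dot P/\dot R>0$,
and Eq.~(\ref{fr1}) holds by construction. It remains to find such a $P$.

For the converse in Theorem~\ref{th2}, take $H\propto a^{\eps_p}$. Solve
Eq.~(\ref{ric}) with $D=0$ from a large initial value of $k$, and put
$P=\exp\int2(k-1)\,dN$. Then $\dot P>0$ until $k=1$. The number of $e$-folds
needed to reach $k=1$ tends to $\mathcal N$ as the initial value tends to infinity.

For Theorem~\ref{th3}, solve the linear equation (\ref{fr2}) in vacuum on
$[t_0,T)$ with $P_0=1$ and $k_0>k_*$. As long as $\delta=k-k_*$ is positive, $P$
increases, and Eq.~(\ref{ric}) with $\eps\le\eps_*$ gives
$d\delta/dN\ge-2\delta^2$. Thus $1/\delta\le1/\delta_0+2(N-N_0)$, so $\delta$
never vanishes. Hence $P>0$ and $\dot P>0$ on all of $[t_0,T)$.

\section{Proof of the conditions for a Rip}

In this appendix we prove Theorem~\ref{th4}. By Theorem~\ref{th2}, $K$ and $E$
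are positive throughout.

Let $\varphi=\sqrt P$, so that $\dot\varphi=v\varphi$ and $K=E\varphi$. From
$\dot v=\dot K-\dot H$ and Eqs.~(\ref{Kdot}) and (\ref{sys}),
\be
\ddot\varphi+3K\dot\varphi=\left(2K^2-\frac R6-D\right)\varphi. \label{phi}
\ee
Put $P_b=F'(R_b)\ge P_2$, and suppose that Eq.~(\ref{bar}) fails, so that
\be
R_b>24E_2^2P_b. \label{fail}
\ee
If $P<2P_b$ for all $t\ge t_2$, then $K$ is bounded, and so is $H$ by
Eq.~(\ref{HK}). There must therefore be a first time $t_4>t_2$ with $P=2P_b$. Let
$t_3\in[t_2,t_4)$ be the last earlier time with $P=P_b$.

On $[t_3,t_4]$ we have $R\ge R_b$ and $2K^2\le4E_2^2P_b<R_b/6$. By
Eq.~(\ref{phi}), $\ddot\varphi<0$ wherever $\dot\varphi=0$. So $\varphi$ has no
interior local minimum. As it is largest at $t_4$, we conclude that
$\dot\varphi\ge0$ on the whole interval. Equation (\ref{phi}) now gives
$\ddot\varphi\le2E_2^2\varphi^3-R_b\varphi/6$. Multiplying by $2\dot\varphi$ and
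integrating, we find
\be
\dot\varphi_4^2\le\dot\varphi_3^2+3E_2^2P_b^2-\frac16R_bP_b .
\ee
Since $H>0$ we have $v<K$, and hence $0\le\dot\varphi_3\le E_2P_b$. Thus
$\dot\varphi_4^2\le P_b(4E_2^2P_b-R_b/6)$, which is negative by
Eq.~(\ref{fail}). This contradiction proves (i).

For (ii), note that $\dot R\le0$ gives $K_1\le H_1$ and $K_2\le H_2$. Put
$\lambda=\ln(P_1/P_2)$ and $\Delta N=\ln(a_2/a_1)$. Part (i) with $R_b=R_1$ says
that $E_2^2\ge R_1/(24P_1)$. It follows that
\be
\lambda\ge L>0,\qquad \ln\frac{E_1^2}{E_2^2}\le\ln\frac{24H_1^2}{R_1}.
\label{two}
\ee
On $[t_1,t_2]$ we have $\int v\,dt=-\lambda/2$ and
$\int K\,dt=\Delta N-\lambda/2>0$. Equation (\ref{m1}) and the Cauchy--Schwarz
inequality give
\be
\ln\frac{E_1^2}{E_2^2}\ge6\int_{t_1}^{t_2}\frac{v^2}{K}\,dt
\ge\frac{3\lambda^2}{2\Delta N-\lambda}\ge\frac{3L^2}{2\Delta N-L}.
\ee
Together with Eq.~(\ref{two}), this is Eq.~(\ref{kin}).

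\section{Extension to Bianchi universes}

In this appendix we prove Theorem~\ref{th5}. The field equation is
\be
PG_{\mu\nu}=\kappa^2T_{\mu\nu}-\tfrac12Ug_{\mu\nu}
+\nabla_\mu\nabla_\nu P-g_{\mu\nu}\Box P .
\ee
For a homogeneous metric with spatial part $q_{ij}(t)$ in an invariant frame,
\be
2G_{00}=6H^2-Y,\qquad R=6\dot H+12H^2+\Sigma-Z,\qquad q^{ij}G_{ij}=G_{00}-R .
\ee
Equations (\ref{fr1}) and (\ref{fr2}) are therefore replaced by
\begin{align}
6PH^2+6H\dot P&=U+2\kappa^2\rho+PY, \label{b1}\\
\ddot P-H\dot P+2\dot HP&=-\kappa^2(\rho+p)-P\left(\Sigma+Z/3\right). \label{b2}
\end{align}
The right side of Eq.~(\ref{con}) gains the term $PY$. In
Eqs.~(\ref{Kdot})--(\ref{m2}), $D$ gains $\Sigma/2+Z/6$. The right side of
Eq.~(\ref{m3}) gains $P(3\Sigma+Z)$. All these terms are non-negative, so $K>0$
and Eqs.~(\ref{apr}) and (\ref{J}) remain valid. Differentiating Eq.~(\ref{b1})
with the help of Eqs.~(\ref{id}) and (\ref{b2}), we obtain
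\be
\dot Y=-2HY-4K\Sigma,\qquad\mbox{and hence}\qquad
0\le Y\le Y_0\,(a_0/a)^2 . \label{Y}
\ee

The trace and the spatial components of the field equation form a smooth system
of ordinary differential equations for $(q_{ij},\dot q_{ij},P,\dot P)$, as long as
$q_{ij}$ is positive definite and $P>0$. If $P$ is bounded, then so are $H$, $K$
and $\Sigma$. On a finite time interval $q_{ij}$ then stays in a compact set of
positive definite matrices, with $\dot q_{ij}$ bounded. So $T=\infty$ in that
case, as in Appendix B, and the argument given there shows that $P$, $R$, $K$ and
$a$ tend to infinity.

In Eq.~(\ref{aH}), $R$ is replaced by $R-\Sigma+Z$, which also tends to infinity.
Thus $H\to\infty$, which proves (i) and shows that the phantom phase is entered.
In Eq.~(\ref{lin}), $u$ gains $Y/R$ and the second bracket gains
$(\Sigma-Z)/(3H^2)$, while $\eps=1/x-2-(\Sigma-Z)/(6H^2)$. These corrections tend
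to zero, so (iii) follows.

Before the first zero of $\dot H$ we have $R\le12H_0^2+Y_0$, and the derivation of
Eq.~(\ref{wait}) applies with this replacement. Finally, for type I we have $Z=0$
and $\dot\Sigma\le0$ by Eq.~(\ref{Y}). At a zero of $\dot H$, the modified
Eq.~(\ref{m3}) gives $\dot P>0$, and hence $6\ddot H=\dot R-\dot\Sigma>0$. The
crossing is therefore unique.

\end{document}
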